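\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sb}{\mathbf S}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\vb}{\mathbf v}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Star-shaped obstacles in hyperbolic spaces]{The optimal resonance-free strip for star-shaped obstacles in hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
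We study resonances of star-shaped Dirichlet obstacles in the real, complex, quaternionic and octonionic hyperbolic spaces of dimension $n\ge3$. We prove that they satisfy $\im\lambda<-1$ and that this constant is optimal in each of these spaces. The earlier universal bound, obtained by Hintz and Zworski in the real case, is $\im\lambda\le-1/2$. The proof rests on a monotonicity formula for the dual of the Dirichlet form on the spheres. It also gives resolvent and wave decay estimates with constants independent of the obstacle. In the real hyperbolic space of dimension four we find the exact gap for obstacles of a given radius and show that only the ball attains it.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine the widest strip below the real axis that is free of resonances for all star-shaped obstacles in a hyperbolic space of dimension $n\ge3$. We also discuss the decay of waves and the dependence of the strip on the size of the obstacle.

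Resonances are the poles of the continued resolvent of the exterior Dirichlet problem. Their distance to the real axis is the rate at which the corresponding waves die out. Star-shaped obstacles have been a model case since the multiplier identity of Morawetz \cite{Mor} and the proof of exponential decay by Lax, Morawetz and Phillips \cite{LMP}. In a Euclidean space of odd dimension, Ralston \cite{Ral} obtained the bound $\im\lambda\le-1/\rho$ for a star-shaped obstacle of radius $\rho$. It is attained by the ball in $\R^3$. A modern account is given in \cite{HZ1}.

By scaling, no Euclidean strip serves all obstacles at once. Hintz and Zworski \cite{HZ2} found that negative curvature changes this. In the real hyperbolic space $\HH^n$ of curvature $-1$, the resonances of every star-shaped obstacle satisfy
\begin{equation}\label{HZ}
 \im\lambda\le-\tfrac12 ,
\end{equation}
and the constant is optimal for $n=2$. For odd $n$ they also proved a bound of the form $\im\lambda\le-\mathrm{const}/\rho$, which improves \eqref{HZ} for small obstacles. The best universal constant for $n\ge3$ was left undetermined, and we know of no later improvement of \eqref{HZ} in the literature.

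We prove that for $n\ge 3$, even or odd, the correct bound is
\begin{equation}\label{main}
 \im\lambda<-1 .
\end{equation}
It holds, and is optimal, in \emph{every} rank one symmetric space of noncompact type other than $\HH^2$, provided that the maximum of the sectional curvature is normalized to be $-1$.

Identities of Morawetz type contain the tangential Dirichlet form of the solution on the spheres about the center of the obstacle. We use the \emph{dual} form instead, and evaluate it on the incoming part of the solution. This quantity is nonlocal in the angular variables. It is well suited to star-shaped obstacles, since the part of the sphere outside the obstacle grows with the radius, and so does the supply of test functions. Its scalar prototype is the term with the reciprocal potential in the classical function of Sonin, see \cite[Sect.~7.31]{Sz}.

Section \ref{S.setting} collects the facts about hyperbolic spaces and outgoing solutions that we need. In Section \ref{S.balls} we treat balls, whose resonances show that the constant in \eqref{main} cannot be improved. The monotonicity formula is derived in Section \ref{S.forms}, and \eqref{main} is proved in Section \ref{S.strip}.

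In Section \ref{S.uniform} we apply the same formula to the inhomogeneous equation. For each $\gamma<1$ we bound the truncated resolvent in the half-plane $\im\lambda\ge-\gamma$ and show that waves decay locally like $e^{-\gamma t}$. The constants do not depend on the obstacle.

Finally, Section \ref{S.size} concerns obstacles of radius $\rho$ in $\HH^n$. For $n\ge5$ we improve \eqref{main} to
\[
 \im\lambda\le-1-\frac1{2\cosh2\rho}.
\]
The correction has the right order as $\rho\to\infty$, though we do not claim that its coefficient is the best one. For $n=4$ the answer is exact: the ball has a smaller gap than any other star-shaped obstacle of the same radius. This gap is less than $3/2$ for every $\rho$, so no bound of Ralston's form holds in $\HH^4$.

\section{Hyperbolic spaces and resonances of obstacles}\label{S.setting}

\subsection{Polar coordinates}
Let $X$ be the hyperbolic space of dimension $m\ge2$ over $\mathbb K$, where $\mathbb K$ stands for the real or complex numbers, the quaternions or, if $m=2$, the octonions. Put $q=\dim_\R\mathbb K-1$ and $n=m(q+1)$. \emph{We assume throughout that $n\ge3$.} In polar coordinates $(r,\theta)\in(0,\infty)\times\Sb$, $\Sb=S^{n-1}$, about a point $o$, the metric is
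\[
 dr^2+\sinh^2r\,g_h+\sinh^2r\cosh^2r\,g_v .
\]
Here $g_h+g_v$ is the splitting of the round metric along the Hopf fibration, whose fibers have dimension $q$. In the real case $g_v$ is absent. We write $B_\rho=\{r<\rho\}$ and
\[
 a=\frac{n-1}2,\qquad b=\frac q2,\qquad h=a+b,\qquad z=e^{-2r}.
\]
The volume element is $\Theta^2\,dr\,d\theta$, where $\Theta=\sinh^ar\cosh^br$. A prime will denote $\partial_r$. For $w=\Theta u$ we have
\begin{equation}\label{conj}
 \Theta(-\Delta-h^2)u=-w''+V(r)w,
\end{equation}
where $V(r)$ is the differential operator on $\Sb$ with the sesquilinear form
\[
 \vb_r(\varphi,\psi)=\int_\Sb\Big(\frac{\nabla_h\varphi\cdot\overline{\nabla_h\psi}}{\sinh^2r}
 +\frac{\nabla_v\varphi\cdot\overline{\nabla_v\psi}}{\sinh^2r\cosh^2r}+Q(r)\varphi\overline\psi\Big)d\theta
\]
and
\[
 Q=\frac{\Theta''}{\Theta}-h^2=\frac{\alpha}{\sinh^2r}+\frac{b(b-1)}{\sinh^2r\cosh^2r},
 \qquad \alpha=(a-b)(a+b-1).
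\]
Note that $\alpha=0$ for $\HH^3$ and $\alpha>0$ in all other cases. We put $\vb_r[\varphi]=\vb_r(\varphi,\varphi)$.

\begin{lemma}\label{L.kappa}
The forms $\vb_r$ are nonnegative, and there is a continuous function $\kappa(r)>1$ such that
\begin{equation}\label{kappa}
 \vb_r'[\varphi]\le-2\kappa(r)\vb_r[\varphi],\qquad \varphi\in H^1(\Sb).
\end{equation}
In the real case one can take $\kappa=\coth r$.
\end{lemma}
\begin{proof}
The logarithmic derivatives of $\sinh^{-2}r$ and $(\sinh r\cosh r)^{-2}$ are at most $-2\coth r$. This settles the cases where $b(b-1)\ge0$. In the remaining, complex, case we have $b=1/2$, $\alpha=(m-1)^2\ge1$, and
\[
 e^{2r}Q=\frac{4\alpha}{(1-z)^2}-\frac{4z}{(1-z^2)^2}
 =4\alpha\sum_{j\ge0}(j+1)z^j-4\sum_{j\ge0}(j+1)z^{2j+1}.
\]
This series in $z$ has positive coefficients. Hence $Q>0$ and $Q'<-2Q$, and we take $\kappa=\min(\coth r,-Q'/(2Q))$.
\end{proof}

In particular, $e^{2r}\vb_r[\varphi]$ is nonincreasing in $r$. Comparing it with its limit at infinity, we get
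\begin{equation}\label{vinf}
 \vb_r[\varphi]\ge4z\,\vb_\infty[\varphi],\qquad
 \vb_\infty[\varphi]=\int_\Sb\big(|\nabla_h\varphi|^2+\alpha|\varphi|^2\big)d\theta .
\end{equation}
The differential operator with the form $\vb_\infty$ will be denoted by $\mathcal L$.

\subsection{Outgoing solutions}
We write the spectral parameter as
\[
 \lambda=x-iy,\qquad \tau=i\lambda=y+ix .
\]
For $\im\lambda>0$ the free resolvent $\Rc_0(\lambda)=(-\Delta-h^2-\lambda^2)^{-1}$ has a kernel that depends only on the distance $d$. It is a Jacobi function of the second kind, normalized by its singularity at $d=0$ (see \cite{Ko}, \cite{MW}, \cite{HP}):
\begin{equation}\label{kernel}
 K_\lambda(d)=\frac{\Gamma(a_1)\Gamma(a_2)}{4\pi^{n/2}}\,(\cosh d)^{\tau-h}\,
 \frac{{}_2F_1(a_1,a_2;1-\tau;\cosh^{-2}d)}{\Gamma(1-\tau)},
\end{equation}
where $a_1=(h-\tau)/2$ and $a_2=(a-b+1-\tau)/2$. The last factor is entire in $\tau$. For $\HH^3$ the kernel equals $e^{\tau d}/(4\pi\sinh d)$. In the other cases $h\ge3/2$ and $a-b+1\ge2$. Thus $\Rc_0(\lambda):L^2_{\rm comp}\to H^2_{\rm loc}$ is always holomorphic for $\im\lambda>-3/2$. We will not need to leave this half-plane.

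By a \emph{star-shaped obstacle} we mean the closure $\Oc$ of a nonempty bounded domain with smooth boundary, such that the geodesic segment from $o$ to any point of $\Oc$ lies in $\Oc$. The exterior $\Omega=X\setminus\Oc$ is connected. Let $P\ge0$ be the operator $-\Delta-h^2$ in $\Omega$ with the Dirichlet condition. Its resolvent $\Rc(\lambda)=(P-\lambda^2)^{-1}$ continues meromorphically from $\im\lambda>0$, as an operator from compactly supported $L^2$ functions to functions locally in $H^2$. This follows from the usual gluing of $\Rc_0$ with an interior resolvent and the analytic Fredholm theorem, see \cite[Sect.~4.2]{DZ}. The poles of $\Rc(\lambda)$ are the \emph{resonances} of $\Oc$.

\begin{definition}
Let $f\in C_c^\infty(\Omega)$. A solution $u\in C^\infty(\overline\Omega)$ of
\begin{equation}\label{eq}
 (-\Delta-h^2-\lambda^2)u=f,\qquad u|_{\partial\Omega}=0,
\end{equation}
is \emph{outgoing} if $u=\Rc_0(\lambda)f_0$ outside a compact set, for some $f_0\in C_c^\infty(X)$.
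\end{definition}

If $\chi\in C_c^\infty(X)$ equals $1$ near $\Oc$, then
\[
 (1-\chi)\Rc(\lambda)f=\Rc_0(\lambda)\big((1-\chi)f+[\Delta,\chi]\Rc(\lambda)f\big),
\]
first for $\im\lambda>0$ and then by continuation. So $\Rc(\lambda)f$ is outgoing when $\lambda$ is not a resonance. At a resonance, the leading Laurent coefficient of $\Rc(\lambda)f$, for a suitable $f$, is a nonzero outgoing solution of the homogeneous problem.

\begin{lemma}\label{L.out}
Let $u$ be outgoing and put $W=e^{-\tau r}\Theta u$. Then $W$ is a smooth function of $(z,\theta)$ up to $z=0$. The coefficients of its expansion $W=W_0+zW_1+O(z^2)$ satisfy
\begin{equation}\label{W1}
 (1-\tau)W_1=\mathcal LW_0 .
\end{equation}
If $X=\HH^3$, then $\int_\Sb W'\,d\theta=0$ for large $r$.
\end{lemma}
\begin{proof}
The distance between $(r,\theta)$ and $(r_0,\theta_0)$ is given by
\[
 \cosh^2d=\cosh^2r\cosh^2r_0\,\big(1-2tt_0\,\theta\cdot\theta_0+t^2t_0^2|\Pi_\theta\theta_0|^2\big),
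\]
where $t=\tanh r$, $t_0=\tanh r_0$, and $\Pi_\theta$ is the orthogonal projection onto the $\mathbb K$-line through $\theta$; see \cite[\S19]{Mos}. The last factor is at least $(1-t_0)^2$, and $t=(1-z)/(1+z)$. By \eqref{kernel}, the function $e^{-\tau r}\Theta K_\lambda(d)$ is therefore smooth in $(z,\theta)$ near $z=0$, uniformly for bounded $r_0$. This proves the first claim.

For large $r$, \eqref{conj} gives $W''+2\tau W'=V(r)W$. The terms of order $z$ in this equation yield \eqref{W1}.

Let $X=\HH^3$ and $\im\lambda>0$. For large $r$ the spherical mean of $\Rc_0(\lambda)f_0$ is a square integrable radial solution, hence a multiple of $e^{\tau r}/\sinh r$. This persists for all $\lambda$ by analytic continuation, which proves the last claim.
\end{proof}

\section{Resonances of balls}\label{S.balls}
We first look at the obstacle $\overline B_\rho$, for which the variables separate.

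\begin{lemma}\label{L.ball}
Let $u_\lambda=k_\lambda(r)Y(\theta)$, $\im\lambda>-3/2$, be a holomorphic family of smooth solutions of $(-\Delta-h^2-\lambda^2)u=0$ in $r\ge\rho$, square integrable for $\im\lambda>0$. If $u_{\lambda_0}\not\equiv0$ and $k_{\lambda_0}(\rho)=0$, then $\lambda_0$ is a resonance of $\overline B_\rho$.
\end{lemma}
\begin{proof}
Take a smooth cut-off $\chi(r)$ with $\chi(\rho)=1$. For $\im\lambda>0$,
\[
 u_\lambda-k_\lambda(\rho)\chi Y=-k_\lambda(\rho)\,\Rc(\lambda)(-\Delta-h^2-\lambda^2)(\chi Y).
\]
If $\Rc$ were holomorphic at $\lambda_0$, continuation would give $u_{\lambda_0}=0$.
\end{proof}

\begin{example}\label{E.3}
In $\HH^3$ take $u_\lambda=e^{\tau r}(\coth r-\tau)\theta_1/\sinh r$. We find that large balls have the resonance $\lambda=-i\coth\rho$.
\end{example}

\begin{example}\label{E.gen}
Let $X\ne\HH^3$ and take $u_\lambda=K_\lambda(r)$. Put $\zeta=\cosh^{-2}\rho$. Near $(\tau,\zeta)=(1,0)$, the number $K_\lambda(\rho)$ is a nonzero multiple of the holomorphic function
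\[
 (1-\tau)\,{}_2F_1(a_1,a_2;1-\tau;\zeta)=1-\tau+a_1a_2\zeta+O(\zeta^2).
\]
At $\tau=1$ we have $a_1a_2=\alpha/4$. By the implicit function theorem, the ball has a resonance
\[
 \lambda=-i\big(1+\alpha e^{-2\rho}+O(e^{-4\rho})\big),\qquad\rho\to\infty .
\]
\end{example}

In $\HH^n$ we have $V(r)=\mathcal L/\sinh^2r$, and the eigenvalues of $\mathcal L$ are $L=l(l+n-2)+\alpha$, $l\ge0$. The equation for $W$ splits into the equations
\begin{equation}\label{mode}
 W''+2\tau W'=\frac{L}{\sinh^2r}\,W .
\end{equation}
Their exponents at $z=0$ are $0$ and $\tau$. For nonintegral $\tau$ the solutions smooth at $z=0$ are therefore the multiples of a single series $W_L=1+O(z)$, which converges for $|z|<1$. The function $(1-\tau)W_L$ is holomorphic for $\re\tau<2$, so Lemma \ref{L.ball} applies to the corresponding solutions. We introduce the number
\begin{equation}\label{ystar}
 y_*(\rho)=1+\frac1{2\cosh2\rho}\in\big(1,\tfrac32\big)
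\end{equation}
and note that, for $z=e^{-2\rho}$,
\begin{equation}\label{ystar2}
 y\le y_*(\rho)\quad\Longleftrightarrow\quad y-1\le(3-2y)\frac{z}{(1-z)^2},
\end{equation}
with equality in both at the same time.

\begin{example}\label{E.4}
In $\HH^4$ the radial mode has $L=3/4$, and
\[
 W_{3/4}=(1-z)^{3/2}\,{}_2F_1\big(\tfrac32,\tfrac32-\tau;1-\tau;z\big).
\]
For $\tau=y\in(1,3/2)$ the hypergeometric factor equals
\[
 1-\frac{3-2y}{y-1}\sum_{k\ge1}c_k(y)z^k,\qquad
 c_k(y)=\frac{(\frac32)_k\,(\frac52-y)_{k-1}}{2\,k!\,(2-y)_{k-1}}>0 .
\]
Let $z=e^{-2\rho}$. The factor tends to $-\infty$ as $y\downarrow1$. The coefficients $c_k$ are nondecreasing in $y$, so $c_k(y)\le c_k(\frac32)=k-\frac1{4k}<k$. By \eqref{ystar2}, the factor is positive at $y=y_*(\rho)$. Thus the equation
\begin{equation}\label{gamma4}
 {}_2F_1\big(\tfrac32,\tfrac32-y;1-y;e^{-2\rho}\big)=0
\end{equation}
has a smallest root $y=\gamma_4(\rho)$ in $(1,3/2)$, and $\gamma_4(\rho)<y_*(\rho)$. The point $-i\gamma_4(\rho)$ is a resonance of $\overline B_\rho$, and $W_{3/4}(\rho)<0$ for $1<y<\gamma_4(\rho)$.
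\end{example}

\section{Sesquilinear forms on the spheres}\label{S.forms}

\subsection{A first order system}
Let $\Oc$ be a star-shaped obstacle and let $u$ be an outgoing solution of \eqref{eq}. The open sets
\[
 \omega(r)=\{\theta\in\Sb:(r,\theta)\in\Omega\}
\]
increase with $r$. At radius $r$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\omega(r))$, the product being linear in its first entry. Let $\mathcal D(r)$ be the space of Lipschitz functions on $\Sb$ that vanish outside $\omega(r)$.

We extend $w=\Theta u$ and $f$ by zero to $\Oc$. Then $w$ is locally Lipschitz and $w(r)\in\mathcal D(r)$. Put
\begin{equation}\label{pF}
 F(r)=-\int_r^\infty e^{\tau(t-r)}(\Theta f)(t)\,dt,\qquad p=w'-\tau w+F\quad\text{in }\Omega .
\end{equation}
By \eqref{conj}, we have in $\Omega$
\begin{equation}\label{system}
 w'=\tau w+p-F,\qquad p'=-\tau p+V(r)w .
\end{equation}
Both $w|_\Omega$ and $p$ have smooth extensions to $(0,\infty)\times\Sb$, and the gradient of a function $\varphi\in\mathcal D(r)$ vanishes almost everywhere outside $\omega(r)$. Hence we may integrate by parts over $\Sb$, whatever the shape of $\omega(r)$, and obtain
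\begin{equation}\label{weak}
 \langle p',\varphi\rangle=-\tau\langle p,\varphi\rangle+\vb_r(w,\varphi),\qquad\varphi\in\mathcal D(r).
\end{equation}

We consider two functions of $r$:
\[
 G=\langle p,w\rangle,\qquad
 A=\sup_{\varphi\in\mathcal D(r)}\big(2\re\langle p,\varphi\rangle-\vb_r[\varphi]\big)\in[0,\infty].
\]
The second one is the form dual to $\vb_r$, evaluated at $p$. The function $G$ is locally Lipschitz. Since $a\ge1$, the function $p$ is bounded near $r=0$, and so $G(r)\to0$ as $r\to0$. From \eqref{system} and \eqref{weak} we get, almost everywhere,
\begin{equation}\label{G}
 G'=\vb_r[w]+\|p\|^2-\langle p,F\rangle-2ixG .
\end{equation}

\subsection{Behavior at infinity}
For $x\ne0$ we put
\[
 J=A+\frac{\im G}{x}.
\]

\begin{lemma}\label{L.inf}
The function $A$ is finite for large $r$. As $r\to\infty$, the following holds.
\begin{itemize}
\item[(i)] If $y<1$, then $A\to0$ and $G\to0$.
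\item[(ii)] If $y=1$ and $x\ne0$, then $\limsup J\le0$.
\item[(iii)] If $y=1$ and $x=0$, then $G\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
For large $r$ we have $\omega(r)=\Sb$, $F=0$, and $p=e^{\tau r}(-2zW_1+O(z^2))$. Put
\[
 \|\psi\|_*=\sup\{|\langle\psi,\varphi\rangle|:\varphi\text{ Lipschitz},\ \vb_\infty[\varphi]\le1\}.
\]
The bound $\|\psi\|_*\le C\|\psi\|$ holds for all $\psi$ if $\alpha>0$, and for $\psi$ with zero mean if $X=\HH^3$. In the latter case $p$ and $W_1$ have zero mean, by Lemma \ref{L.out}. Using \eqref{vinf}, we obtain in all cases
\[
 A\le\frac{\|p\|_*^2}{4z}\le z^{1-y}\big(\|W_1\|_*^2+O(z)\big),\qquad
 G=z^{1-y}\big(-2\langle W_1,W_0\rangle+O(z)\big).
\]
This gives the finiteness of $A$ and (i).

In case (ii), \eqref{W1} reads $W_1=i\mathcal LW_0/x$. Hence $\|W_1\|_*^2\le\vb_\infty[W_0]/x^2$, while $x^{-1}\im G\to-2\vb_\infty[W_0]/x^2$. So $\limsup J\le-\vb_\infty[W_0]/x^2\le0$.

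In case (iii), \eqref{W1} gives $\mathcal LW_0=0$. If $\alpha>0$, then $W_0=0$. If $X=\HH^3$, then $W_0$ is constant and therefore orthogonal to $W_1$.
\end{proof}

\subsection{Monotonicity}
The next statement is the main step of the paper. We put $\mu(r)=2(\kappa(r)-y)$.

\begin{proposition}\label{P.mon}
The function $A$ is locally bounded on $(0,\infty)$, and for $0<r_1<r_2$
\begin{equation}\label{A}
 A(r_2)-A(r_1)\ge\int_{r_1}^{r_2}(2\re G+\mu A)\,dr .
\end{equation}
If $x\ne0$, then $\liminf_{r\to0}J\ge0$ and
\begin{equation}\label{J}
 J(r_2)-J(r_1)\ge\int_{r_1}^{r_2}\Big(\mu A-\frac{\im\langle p,F\rangle}{x}\Big)dr .
\end{equation}
\end{proposition}
\begin{proof}
Take any $\varphi_1\in\mathcal D(r_1)$. For $r\ge r_1$ define $\varphi$ by solving, along each ray, the equation
\[
 \varphi'=w+(\overline\tau+\mu)\varphi,\qquad\varphi(r_1)=\varphi_1 .
\]
The function $\varphi$ is locally Lipschitz. If $(r,\theta)\in\Oc$, then $(t,\theta)\in\Oc$ for all $t\le r$. In that case $\varphi_1(\theta)=0$ and $w(t,\theta)=0$ for $t\le r$, so $\varphi(r,\theta)=0$. Thus $\varphi(r)\in\mathcal D(r)$ for all $r\ge r_1$. Also, $r\mapsto\varphi(r)$ is locally absolutely continuous with values in $H^1(\Sb)$, because $w(r)$ is locally bounded in this space.

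By \eqref{weak} and \eqref{kappa}, for almost every $r$,
\begin{align*}
 \frac d{dr}\langle p,\varphi\rangle&=\vb_r(w,\varphi)+G+\mu\langle p,\varphi\rangle,\\
 \frac d{dr}\big(\vb_r[\varphi]\big)&\le2\re\vb_r(w,\varphi)+(2y+2\mu-2\kappa)\vb_r[\varphi]
 =2\re\vb_r(w,\varphi)+\mu\vb_r[\varphi].
\end{align*}
The terms with $\vb_r(w,\varphi)$ cancel in the derivative of $\Phi=2\re\langle p,\varphi\rangle-\vb_r[\varphi]$, and we get
\[
 \Phi'\ge2\re G+\mu\Phi .
\]
Let $\Lambda$ be a primitive of $\mu$. We integrate the last inequality, use $\Phi(r_2)\le A(r_2)$, and take the supremum over $\varphi_1$. This gives
\[
 e^{-\Lambda(r_2)}A(r_2)\ge e^{-\Lambda(r_1)}A(r_1)+2\int_{r_1}^{r_2}e^{-\Lambda}\re G\,dr .
\]
By Lemma \ref{L.inf}, it follows that $A$ is locally bounded. Moreover,
\[
 A(r)=e^{\Lambda(r)}\Big(A_0(r)+2\int_1^re^{-\Lambda}\re G\,dt\Big)
\]
with a nondecreasing function $A_0$. The product rule for Stieltjes integrals gives \eqref{A}.

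The imaginary part of \eqref{G} is $(\im G)'=-2x\re G-\im\langle p,F\rangle$. We divide it by $x$, integrate, and add the result to \eqref{A}. The terms with $\re G$ cancel, and \eqref{J} follows. The assertion about $r\to0$ holds because $A\ge0$ and $G\to0$.
\end{proof}

\section{The resonance-free strip}\label{S.strip}

\begin{theorem}\label{T.main}
Let $X$ be a real, complex, quaternionic or octonionic hyperbolic space of real dimension $n\ge3$, with maximal sectional curvature $-1$. Then every resonance of a star-shaped obstacle in $X$ satisfies
\[
 \im\lambda<-1 .
\]
For each such $X$, the constant $-1$ cannot be replaced by a smaller one.
\end{theorem}
\begin{proof}
Let $y\le1$, and let $u$ be an outgoing solution of \eqref{eq} with $f=0$, so that $F=0$. We must show that $u=0$.

Suppose that $x\neq0$. Since $\kappa>1$, we have $\mu>0$. By Proposition \ref{P.mon} and Lemma \ref{L.inf},
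\[
 0\le\int_0^\infty\mu A\,dr\le\limsup_{r\to\infty}J(r)\le0 .
\]
Thus $A=0$ almost everywhere, and therefore $p=0$ in $\Omega$.

If $x=0$, then \eqref{G} gives $G'=\vb_r[w]+\|p\|^2$. Since $G$ tends to zero at both ends of the half-line, we again get $p=0$.

In both cases $w'=\tau w$ in $\Omega$. Each ray from $o$ meets $\Omega$ in an interval $(r_0,\infty)$, and $w\to0$ as $r\downarrow r_0$. Hence $w=0$.

The optimality follows from Examples \ref{E.3} and \ref{E.gen}, where resonances tend to $-i$ as $\rho\to\infty$.
\end{proof}

\begin{remark}
The assumption $n\ge3$ is essential for Lemma \ref{L.kappa}. In $\HH^2$ one has $\alpha=-1/4$, so $\vb_r$ is negative on constants and $A$ is infinite for large $r$. This agrees with the optimality of \eqref{HZ} in the plane.
\end{remark}

\section{Bounds independent of the obstacle}\label{S.uniform}
Let $\mathbf 1_\ell$ denote multiplication by the characteristic function of $\Omega\cap B_\ell$. The obstacle need not lie in $B_\ell$.

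\begin{theorem}\label{T.res}
Let $0<\gamma<1$ and $\ell>0$. There is a constant $C=C(X,\gamma,\ell)$ such that, for every star-shaped obstacle,
\[
 \|\mathbf 1_\ell\,\Rc(\lambda)\,\mathbf 1_\ell\|_{L^2\to L^2}\le C,\qquad\im\lambda\ge-\gamma .
\]
\end{theorem}
\begin{proof}
Fix $\gamma_1\in(\gamma,1)$, and suppose first that $-2\le y\le\gamma_1$ and $x\ne0$. Let $f\in C_c^\infty(\Omega\cap B_\ell)$ have unit norm in $L^2$, and put $u=\Rc(\lambda)f$. By \eqref{pF}, $F$ vanishes for $r\ge\ell$, and $\int_0^\ell\|F\|^2dr\le C$. Put
\[
 N=\int_0^\ell|\langle p,F\rangle|\,dr<\infty .
\]
We have $\mu\ge2(1-\gamma_1)$, and $J\to0$ at infinity. Applying \eqref{J} on $(0,r)$, on $(r,\infty)$ and on $(0,\infty)$, we get $|J|\le N/|x|$ and $\int_0^\infty\mu A\,dr\le N/|x|$. Since $\im G=x(J-A)$, it follows that
\begin{equation}\label{AI}
 \int_0^\infty A\,dr\le\frac{CN}{|x|},\qquad\int_0^{\ell+1}|\im G|\,dr\le CN .
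\end{equation}

Let $\eta$ equal $1$ on $[0,\ell]$, vanish for $r\ge\ell+1$, and be linear in between. We multiply the real part of \eqref{G} by $\eta^2$ and integrate:
\[
 \int\eta^2\big(\vb_r[w]+\|p\|^2\big)dr
 =\int\big(-2\eta\eta'\re G-2x\eta^2\im G+\eta^2\re\langle p,F\rangle\big)dr .
\]
Using multiples of $w$ as test functions in the definition of $A$, we see that $-2\eta\eta'\re G\le\eta^2\vb_r[w]+(\eta')^2A$. By \eqref{AI}, therefore,
\[
 \int_0^\ell\|p\|^2dr\le C(|x|+|x|^{-1})N .
\]
On the other hand, $N^2\le C\int_0^\ell\|p\|^2dr$. Hence $N\le C(|x|+|x|^{-1})$.

Next, \eqref{system} and \eqref{G} give
\[
 \Big(\|w\|^2+\frac{\im G}x\Big)'=2y\|w\|^2-2\re\langle F,w\rangle-\frac{\im\langle p,F\rangle}x ,
\]
so that
\[
 \|w(r)\|^2\le\frac{|\im G(r)|+N}{|x|}+C+3\int_0^r\|w\|^2dt .
\]
By Gronwall's inequality and \eqref{AI},
\[
 \int_0^\ell\|w\|^2dr\le C(1+N/|x|)\le C(1+x^{-2}).
\]
Thus the norm in the theorem is at most $C(1+|x|^{-1})$ for $-\gamma_1\le\im\lambda\le2$.

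By Theorem \ref{T.main} the truncated resolvent is holomorphic in this strip, so the logarithm of its norm is subharmonic. The mean values of $\log(1+|x|^{-1})$ over discs of radius $\gamma_1-\gamma$ are uniformly bounded. This proves the estimate for $-\gamma\le\im\lambda\le1$. For $\im\lambda\ge1$ it follows from the spectral theorem.
\end{proof}

\begin{corollary}
Let $0<\gamma<1$, and let $f$ belong to the domain of $P$ and vanish outside $B_\ell$. The solution of $\partial_t^2v+Pv=0$ with $v(0)=0$, $\partial_tv(0)=f$ satisfies
\[
 \|\mathbf 1_\ell v(t)\|_{L^2}\le C(X,\gamma,\ell)\,e^{-\gamma t}\big(\|f\|_{L^2}+\|Pf\|_{L^2}\big),\qquad t\ge0 .
\]
\end{corollary}
\begin{proof}
Since $\lambda^2\Rc(\lambda)f=\Rc(\lambda)Pf-f$, Theorem \ref{T.res} gives
\[
 \|\mathbf 1_\ell\Rc(\lambda)f\|_{L^2}\le C(1+|\lambda|^2)^{-1}\big(\|f\|_{L^2}+\|Pf\|_{L^2}\big),\qquad\im\lambda\ge-\gamma .
\]
We can therefore move the contour in $\mathbf 1_\ell v(t)=\frac1{2\pi}\int_{\im\lambda=1}e^{-i\lambda t}\mathbf 1_\ell\Rc(\lambda)f\,d\lambda$ to the line $\im\lambda=-\gamma$.
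\end{proof}

For $\gamma>1$ such an estimate would exclude the resonances of large balls, so it cannot hold in general. We do not know whether the uniform estimates hold for $\gamma=1$.

\section{Obstacles of a given radius}\label{S.size}
In this section $X=\HH^n$ with $n\ge4$, and $\kappa=\coth r$. The numbers $y_*(\rho)$ and $\gamma_4(\rho)$ are defined by \eqref{ystar} and \eqref{gamma4}.

\begin{theorem}\label{T.size}
Let $\Oc\subset\overline B_\rho$ be star-shaped with respect to the center of the ball.
\begin{itemize}
\item[(i)] If $n\ge5$, then all resonances of $\Oc$ satisfy $\im\lambda\le-y_*(\rho)$. If $n=4$, this holds for the resonances with $\re\lambda\ne0$.
\item[(ii)] If $n=4$, then all resonances of $\Oc$ satisfy $\im\lambda\le-\gamma_4(\rho)$. Equality holds for some resonance if and only if $\Oc=\overline B_\rho$.
\end{itemize}
\end{theorem}

For $y>1$ the function $\mu$ is negative at large distances, and we cannot follow $J$ out to infinity. Instead we determine the sign of $J$ just outside the ball, one spherical harmonic at a time.

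\subsection{The separated equation}
All eigenvalues $L$ of $\mathcal L$ are at least $2$, except for $L=3/4$ when $n=4$. We begin with the larger ones.

\begin{lemma}\label{L.large}
Let $L\ge2$, $1<y\le y_*(r)$, and $W=W_L$. If $x=0$, then $W(r)<0$. If $x\ne0$, then at the point $r$
\begin{equation}\label{sign}
 \frac{\sinh^2r}{L}\,|W'|^2+\frac{\im(W'\overline W)}{x}\le0 .
\end{equation}
\end{lemma}
\begin{proof}
In this proof a subscript $k$ denotes the coefficient of $z^k$. The function $V=L/\sinh^2r$ has the coefficients $V_k=4Lk$.

Let $x=0$. Equation \eqref{mode} gives $k(k-y)W_k=L\sum_{j=1}^kjW_{k-j}$. We have $W_0=1$ and $W_1=-L/(y-1)\le-4$. Since $kW_0+(k-1)W_1<0$ for $k\ge2$, induction shows that $W_k<0$ for all $k\ge1$. Since $y-1\le z/(1+z^2)<z$, we conclude that $W\le1-Lz/(y-1)<0$.

Let $x\ne0$. Put $M=|W|^2$, $T=|W'|^2$ and $W'\overline W=R+iI$. By \eqref{mode},
\begin{gather*}
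 M'=2R,\qquad I'=-2yI-2xR,\qquad T'=2VR-4yT,\\
 R'=VM+T-2yR+2xI .
\end{gather*}
Write $I_k=-xd_k$, so that $d_0=0$. The derivative in $r$ multiplies $z^k$ by $-2k$. Hence $M_0=1$ and, for $k\ge1$,
\begin{equation}\label{rec}
\begin{gathered}
 kM_k=-R_k=(k-y)d_k,\qquad (k-2y)T_k=\sum_{i+j=k}V_j\,(i-y)d_i,\\
 2|k-\tau|^2d_k=(VM)_k+T_k=\sum_{i+j=k}\frac{k+i-2y}{k-2y}\,V_jM_i .
\end{gathered}
\end{equation}
Here $i,j\ge0$ are summation indices. No denominator vanishes, since $2<2y<3$.

We claim that $d_k\ge0$ for all $k$. First, $d_1=2L/|1-\tau|^2>0$. Next, using $L\ge2$ and $|2-\tau|^2=|1-\tau|^2+3-2y$, we find
\[
 2|2-\tau|^2d_2=\big(4|1-\tau|^2+2L(3-2y)\big)d_1\ge4|2-\tau|^2d_1 .
\]
Thus $d_2\ge2d_1$ and $M_2\ge(2-y)d_1$, while $M_1=-(y-1)d_1$. Now let $k\ge3$ and assume the claim for smaller indices. In the last sum in \eqref{rec}, only the term with $i=1$ is negative. The terms with $i=1$ and $i=2$ together are at least $4Ld_1/(k-2y)$ times
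\begin{multline*}
 (k-2)(k+2-2y)(2-y)-(k-1)(k+1-2y)(y-1)\\
 =(3-2y)\big((k-1)(k+1-2y)-(2-y)\big)>0 .
\end{multline*}
The claim follows.

The left-hand side of \eqref{sign}, multiplied by $V$, equals $T+VI/x$. By \eqref{rec} it is the absolutely convergent sum
\[
 T+\frac{VI}{x}=-4L\sum_{i\ge1}d_iz^{i+1}H_i,\qquad
 H_i=\sum_{j\ge1}\frac{j(j-y)}{i+j-2y}\,z^{j-1}.
\]
It remains to check that $H_i\ge0$. All terms of $H_1$ are positive, the first one being $1/2$. For $i,j\ge2$ we have
\[
 \frac{i+1-2y}{i+j-2y}\ge\frac{3-2y}{j+2-2y},\qquad \frac{j(j-y)}{j+2-2y}\ge j-1 ;
\]
the second inequality is equivalent to $(j-2)(y-1)\ge0$. Therefore, for $i\ge2$,
\[
 (i+1-2y)H_i\ge-(y-1)+(3-2y)\sum_{j\ge2}(j-1)z^{j-1}.
\]
The right-hand side is nonnegative by \eqref{ystar2}.
\end{proof}

For the remaining eigenvalue we apply the map $W\mapsto\sinh^2r\,W'$ twice. This is a transformation of Darboux type, similar to those relating the wave equations of different spin in \cite{Ch}.

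\begin{lemma}\label{L.small}
Let $0<L<2$, $1<y<3/2$ and $x\ne0$. Then $W=W_L$ satisfies \eqref{sign} for all $r>0$.
\end{lemma}
\begin{proof}
Write $s=\sinh r$ and $c=\coth r$. The functions $U=s^2W'$ and $Z=s^2U'$ are smooth in $z$ at $z=0$. Differentiating \eqref{mode}, we get
\begin{gather*}
 U'=2(c-\tau)U+LW,\qquad Z'=2(2c-\tau)Z+(L-2)U,\\
 Z''=2(2c-\tau)Z'+(L-6)s^{-2}Z .
\end{gather*}
Put $\Psi=|Z|^2+x^{-1}\im(Z'\overline Z)$. The third equation gives
\[
 \big(e^{2yr}s^{-4}\Psi\big)'=-2(2c-y)e^{2yr}s^{-4}|Z|^2\le0 .
\]
Since $e^{2yr}s^{-4}\Psi\to0$ at infinity, we have $\Psi\ge0$. The second equation now gives
\[
 (2-L)\,x^{-1}\im(Z\overline U)=\Psi+|Z|^2\ge0,
\]
so $x^{-1}\im(U'\overline U)\ge0$. Finally, by the first equation,
\[
 |U|^2+Lx^{-1}\im(U\overline W)=-|U|^2-x^{-1}\im(U'\overline U)\le0 .
\]
Dividing by $Ls^2$, we obtain \eqref{sign}.
\end{proof}

\subsection{Return to the obstacle}
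\begin{proof}[Proof of Theorem \ref{T.size}]
Let $\lambda=x-iy$ be a resonance with $y<y_*(\rho)$, and let $u\ne0$ be a corresponding outgoing solution. By Theorem \ref{T.main}, $y>1$. By Lemma \ref{L.out}, for $r>\rho$ we have
\[
 w=e^{\tau r}\sum_LW_L(r)Y_L(\theta),\qquad p=e^{\tau r}\sum_LW_L'(r)Y_L(\theta),
\]
where $Y_L$ belongs to the eigenspace of $\mathcal L$ with the eigenvalue $L$. Note that $u$ is real analytic in the connected set $\Omega$, so it cannot vanish on a nonempty open subset.

Suppose that $x\ne0$. Choose $r_1>\rho$ with $y\le y_*(r_1)$. By Lemmas \ref{L.large} and \ref{L.small},
\[
 J(r_1)=e^{2yr_1}\sum_L\|Y_L\|^2\Big(\frac{\sinh^2r}{L}|W_L'|^2+\frac{\im(W_L'\overline{W_L})}x\Big)\Big|_{r=r_1}\le0 .
\]
On $(0,r_1]$ we have $\mu>0$, because $y-1<e^{-2r_1}<\coth r_1-1$. By \eqref{J}, $A=0$ almost everywhere on this interval. As in the proof of Theorem \ref{T.main}, we get $u=0$ in $\Omega\cap B_{r_1}$, a contradiction.

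Hence $x=0$. If $n=4$, assume in addition that $y\le\gamma_4(\rho)$. By Lemma \ref{L.large} and Example \ref{E.4}, we have $W_L(\rho)\le0$ for every $L$, with equality only if $n=4$, $L=3/4$ and $y=\gamma_4(\rho)$. Each $W_L$ is real and tends to $1$ at infinity, so it has a zero in $[\rho,\infty)$. By \eqref{mode} the function $e^{2yr}W_LW_L'$ is nondecreasing, and therefore it is nonpositive at $\rho$. Summing over $L$, we get $G(\rho)\le0$. But \eqref{G} gives
\[
 G(\rho)=\int_0^\rho\big(\vb_r[w]+\|p\|^2\big)dr .
\]
Thus $p$, and hence $u$, vanishes in $\Omega\cap B_\rho$. This set must then be empty, that is, $\Oc=\overline B_\rho$. The Dirichlet condition now forces $W_L(\rho)=0$ for some $L$. Consequently $n=4$ and $y=\gamma_4(\rho)$.

This proves (i). Since $\gamma_4(\rho)<y_*(\rho)$ and $-i\gamma_4(\rho)$ is a resonance of the ball, it also proves (ii).
\end{proof}

\end{document}
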